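# Polynomial-time extraction of deep GELU and SiLU networks using activation tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a feed-forward network $F:\mathbb R^d\to\mathbb R$ with $N$ neurons, arbitrary depth, and GELU or SiLU activation. The extraction problem asks for its architecture and weights, given the values of $F$ at chosen inputs. We give a deterministic algorithm that solves this problem in polynomially many bit operations under an explicit non-degeneracy condition. Real weights are found to accuracy $\zeta$ at a cost polynomial in $\log(1/\zeta)$. For weights with finitely many bits, three queries answered to polynomially many bits suffice for exact recovery. The condition holds with high probability after a small random perturbation of the weights, provided the layers have polynomially comparable scales. In particular, it holds for standard random networks of width $n$ and depth $o(n)$. The algorithm (i) samples $F$ far out on a line, where each neuron and each connection contributes a term with its own decay rate, (ii) subtracts the subnetwork found so far, and (iii) fits the dominant remaining term.

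**Key words:** model extraction, query learning, deep networks, deflation, smoothed analysis.

**Mathematics Subject Classification (2020):** 68Q32, 68T07, 68W40, 41A60.

## 1 Introduction

### 1.1 Background on network extraction

Network extraction is the task of recovering a neural network from black-box evaluations. It is a basic question in learning theory, and it describes the threat to a proprietary model that answers queries. Fefferman [11] proved that a generic tanh network of any depth is determined by the function it computes, but his proof gives no efficient algorithm. A central open problem is whether non-degenerate networks of arbitrary depth, with a standard activation, can provably be extracted in polynomial time.

#### 1.1.1 Piecewise linear activations

Chen, Klivans and Meka [7] learn every ReLU network with one hidden layer from queries, in mean square under Gaussian inputs. Daniely and Granot [9] exactly recover a class of ReLU networks with two hidden layers, under general position and width assumptions. They name the small depth as a limitation. The attacks in [4, 5, 16] work in experiments on deeper networks, but rest on heuristic assumptions. In the worst case, ReLU networks of some constant depth cannot be learned from queries under standard cryptographic assumptions [6].

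#### 1.1.2 Smooth activations

Many current models use the smooth activations GELU [15] or SiLU [10]. For smooth activations, Hessian-based methods provably recover certain products of weights and complete the reconstruction empirically [12, 13]. Recent attacks treat deep GELU and SiLU networks [1], and even GPT-2 [2]. Guarantees for a class of deep networks with polynomial activations appear in [18]. To our knowledge, no algorithm for a standard non-polynomial activation has been proved to extract networks with more than two hidden layers in polynomial time. We give such an algorithm for GELU and SiLU, at every depth.

### 1.2 Problem formulation

Let $\Phi$ be the standard normal distribution function. The activation $\sigma$ and its exponent $p$ are
$$\sigma(z)=z\Phi(z),\ p=2\quad\text{(GELU)},\qquad\text{or}\qquad \sigma(z)=\frac z{1+e^{-z}},\ p=1\quad\text{(SiLU)}.$$
A network with $N$ neurons is defined by
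$$z_j=\langle u_j,x\rangle+b_j+\sum_{i<j}w_{ji}\,\sigma(z_i)\quad(1\le j\le N+1),\qquad F(x)=z_{N+1}. \tag{1.1}$$
This allows any depth, any widths and any skip connections.

A query consists of a dyadic point $x$ and a precision $P\ge1$. The oracle returns an arbitrary number within $2^{-P}$ of $F(x)$. We count bit operations, and each query is charged $P$ plus the length of $x$. The architecture is unknown to the algorithm, and an upper bound on $N$ is enough.

Both activations satisfy $\sigma(z)-\sigma(-z)=z$. A neuron can therefore be negated at the cost of changing skip connections. We recover (1.1) up to these sign changes and relabelling. For layered networks we also recover the signs, under a mild condition on the widths.

### 1.3 Main idea: sampling the activation tails

Put $\psi(s)=-\sigma(-s)$, so that $\sigma(z)=\max(z,0)-\psi(|z|)$. The tail $\psi(s)$ decays like $e^{-s^p/p}$.

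Far out on a line $x_0+tv$, the input of neuron $j$ has modulus about $\lambda_jt$, and $F$ is almost affine. Neuron $j$, at whatever depth, adds a correction of size about $\exp(-\lambda_j^pt^p/p)$. A connection from $i$ to $j$ adds one of size about $\exp(-(\lambda_i^p+\lambda_j^p)t^p/p)$. These terms, which we call atoms, determine the network.

The difficulty is that exponentially many higher-order interactions between slowly decaying neurons may be larger than the atom we want. We never enumerate them. The atoms found so far define a subnetwork, and subtracting the output of this subnetwork removes all those interactions at once.

### 1.4 Main results

The parameter $\kappa$ below bounds the slopes and offsets of the neurons along a direction $v$, and the inverse gaps between decay rates (Definition 1). The following are informal versions of Theorems 3–5.

**Theorem 1 (Non-degenerate networks).** *A non-degenerate network with $B$-bit parameters can be recovered exactly from three non-adaptive queries in time $\mathrm{poly}(d,N,B,\kappa)$. Real parameters can be recovered to accuracy $\zeta$ from $O(dN^2)$ non-adaptive queries, with an additional polynomial dependence on $\log(1/\zeta)$.*

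**Theorem 2 (Perturbed networks).** *Add independent Gaussian noise of inverse polynomial size to the weights of any fully connected network. With high probability, the resulting network is either extracted in polynomial time or has parameters or layer scales outside a prescribed polynomial range.*

## 2 Notation and Preliminaries

**Notation.** Constants in $O(\cdot)$ are absolute. A *$B$-bit number* is a multiple of $2^{-B}$ of modulus at most $2^B$. We write $z_+=\max(z,0)$.

### 2.1 The tail form of a network

Fix a direction $v$ with $\|v\|_\infty=1$, and define the slopes
$$\mu_j=\langle u_j,v\rangle+\sum_{i<j}w_{ji}(\mu_i)_+\qquad(j\le N).$$
Let $(\varsigma_j,\chi_j)=(1,1)$ if $\mu_j>0$, and $(\varsigma_j,\chi_j)=(-1,0)$ otherwise. With $y_j=\varsigma_jz_j$ we have, identically in $x$,
$$\sigma(z_j)=\chi_jy_j-\psi(y_j).$$
Substituting into (1.1) gives the *tail form*
$$y_j=f_j(x)+\sum_{i<j}J_{ji}\psi(y_i),\qquad F(x)=f_0(x)+\sum_{j=1}^Ng_j\psi(y_j). \tag{2.1}$$
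The affine functions $f_j$ and the numbers $J_{ji}$ are given by
$$f_j=\varsigma_j\Big(\langle u_j,\cdot\rangle+b_j+\sum_{k<j}w_{jk}\chi_kf_k\Big),\qquad J_{ji}=\varsigma_j\Big(-w_{ji}+\sum_{i<k<j}w_{jk}\chi_kJ_{ki}\Big). \tag{2.2}$$
Taking $j=N+1$ and $\varsigma_{N+1}=1$ in (2.2) gives $f_0$ and $g_i=J_{N+1,i}$.

Identity (2.1) holds on all of $\mathbb R^d$. Since $\psi(y)=-\sigma(-y)$, it is itself a $\sigma$-network with $N$ neurons. The slope of $f_j$ along $v$ is $\lambda_j=|\mu_j|$, and we call $r_j=\lambda_j^p$ the *rate* of neuron $j$.

**Definition 1.** Let $\kappa,M\ge2$ be integers, and let $v$ have $M$-bit entries. The network is *$(\kappa,M)$-regular along $v$* if the following hold.

- **(R1)** $\lambda_j\le\kappa$ and $|f_j(0)|\le\kappa$ for $1\le j\le N$.
- **(R2)** The numbers $0$, $r_j$ and $r_i+r_j$ $(i<j)$ differ pairwise by at least $1/\kappa$.
- **(R3)** All coefficients in (2.1) have modulus at most $2^M$. Every $g_j$, and every nonzero $J_{ji}$, has modulus at least $2^{-M}$.

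Each coefficient in (2.1) is a signed sum of at most $2^N$ products of at most $N+1$ parameters of (1.1). So $B$-bit parameters give $M$-bit coefficients with $M=(N+1)(B+1)$. In that case (R3) only says that no $g_j$ vanishes.

### 2.2 Atoms along a line

Assume the network is $(\kappa,M)$-regular. For a large absolute integer $C_0$, put
$$\Gamma=dNM\kappa,\qquad T=\Gamma^{C_0},\qquad \varepsilon=e^{-T^p/(8\kappa)},\qquad \omega_*=e^{-\Gamma^9T^2}.$$
The variable $t$ always lies in $[T/2,\Gamma^3T]$.

We write $X\lesssim Y$ if $|X|\le\exp(CT^{p-1/2})\,Y$ for an absolute constant $C$, and $X\asymp Y$ if this holds in both directions. For large $C_0$, this notation absorbs any factor $\exp(\Gamma^{O(1)}T^{p-1}\log T)$, while the hidden factor is at most $\varepsilon^{-1/100}$. Hidden factors are never compounded along an induction, so one choice of $C_0$ serves throughout.

Fix a base point $x_0$ with $|f_j(x_0)-f_j(0)|\le1$ for all $j$. We write $F(t)=F(x_0+tv)$ and
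$$s_j(t)=f_j(x_0+tv)=\lambda_jt+\beta_j\qquad(0\le j\le N).$$
For $j\ge1$ we have $1/\kappa\le\lambda_j\le\kappa$ and $|\beta_j|\le2\kappa$. The *atoms* are the following functions of $t$.

| Type | Atom | Parameters | Rate |
|---|---|---|---|
| affine | $s_0$ | $\lambda_0,\beta_0$ | $0$ |
| neuron $j$ | $g_j\psi(s_j)$ | $\lambda_j,\beta_j,g_j$ | $r_j$ |
| edge $i\to j$, for $J_{ji}\ne0$ | $J_{ji}\,g_j\psi'(s_j)\psi(s_i)$ | $J_{ji}$ | $r_i+r_j$ |

List them as $A_0,\dots,A_m$, where $m\le N^2$, with rates $0=R_0<\dots<R_m$. Put $\omega_k(t)=\exp(-R_kt^p/p)$.

As $s\to\infty$, each of $|\psi|,|\psi'|,|\psi''|$ equals $\exp(-s^p/p+O(\log s))$. Hence, for $j\ge1$,
$$|\psi(u)|,\ |\psi'(u)|,\ |\psi''(u)|\asymp e^{-r_jt^p/p}\qquad\text{whenever }|u-s_j(t)|\le2. \tag{2.3}$$
Together with (R2) and (R3), this gives
$$|A_k|\asymp\omega_k\ \ (k\ge1),\qquad \omega_{k+1}\le\varepsilon\omega_k,\qquad \omega_k\ge\omega_*. \tag{2.4}$$

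### 2.3 Deflation and fitting

A *model of order $l$*, for $-1\le l\le m$, consists of the correct types of $A_0,\dots,A_l$ and estimates of their parameters. The type of an edge includes its endpoints and its direction. For $k\le l$, let $e_k$ be the largest error in the parameters of $A_k$; we require $e_k\le\varepsilon^{1/2}$. For $k>l$, put $e_k=1$.

An edge comes after both of its endpoints in the list. So a model defines a function $\widehat F(t)$ through (2.1), with the missing terms omitted. It also defines estimated atoms $\widehat A_k$, with $\widehat A_k=0$ for $k>l$.

**Lemma 1 (Deflation).** *For every model and every $0\le k\le m$,*
$$F-\widehat F+\widehat A_k-A_k\lesssim\varepsilon e_k\omega_k+\sum_{k'\ne k}e_{k'}\omega_{k'}.$$
*Moreover, $F-\widehat F\lesssim\sum_{k'}e_{k'}\omega_{k'}$.*

*Proof.* Fix $t$, and regard $F$ and the atoms as functions of independent variables. The affine atom owns the variable $s_0$, neuron $j$ owns $s_j$ and $g_j$, and the edge $i\to j$ owns $J_{ji}$. Consider the convex region where $|s_j-s_j(t)|\le1$ for $j\ge1$ and $|g_j|,|J_{ji}|\le2^{M+1}$.

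The true network is a point of this region. So is the model: we set the missing $s_0$, $g_j$ and $J_{ji}$ to zero, and keep the true $s_j$ for missing neurons. Between these two points, each variable owned by $A_{k'}$ changes by $\lesssim e_{k'}$.

Let $\delta$ be the largest of the quantities on the left of (2.3), so that $\delta\lesssim\varepsilon$. Throughout the region, forward induction in (2.1) gives
$$|y_j-s_j|\le N2^{M+1}\delta\le1.$$
Define $\gamma_j=g_j+\sum_{i>j}\gamma_i\psi'(y_i)J_{ij}$. Backward induction gives $|\gamma_j|\le2^{M+2}$ and $|\gamma_j-g_j|\le N2^{2M+3}\delta$. Thus
$$y_j-s_j\lesssim\varepsilon,\qquad\gamma_j-g_j\lesssim\varepsilon. \tag{2.5}$$
By the chain rule, $\partial F/\partial s_0=1$ and
$$\frac{\partial F}{\partial g_j}=\psi(y_j),\qquad\frac{\partial F}{\partial s_j}=\gamma_j\psi'(y_j),\qquad\frac{\partial F}{\partial J_{ji}}=\gamma_j\psi'(y_j)\psi(y_i). \tag{2.6}$$

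By (2.3), the derivative of $F$ in a variable owned by $A_{k'}$ is $\lesssim\omega_{k'}$. For $k'\neq k$ the same holds for the derivative of $A_k$. Indeed, that derivative vanishes unless $A_k$ is an edge with endpoint $A_{k'}$, and then it is $\lesssim\omega_k\le\omega_{k'}$.

The derivatives of $A_k$ in its own variables are obtained from (2.6) by replacing $y,\gamma$ with $s,g$. By (2.3) and (2.5), the derivatives of $F-A_k$ in these variables are therefore $\lesssim\varepsilon\omega_k$. Integrating along the segment between the two points proves both claims. ∎

**Lemma 2 (Fitting).** *There is a procedure* Fit *with the following property. Let $0<\nu\le\eta\le\varepsilon^{1/2}$, where $\nu$ is known. Suppose it is given numbers $a(\tau)$ with*
$$|a(\tau)-A_k(\tau)|\le\eta\,\omega_k(\tau),\qquad\tau\in\{t-1,t,t+1\},$$
*and the parameters of the neurons preceding $A_k$ to within $\eta$. Suppose also that it is told whether $k=0$. Then it returns the type of $A_k$, and its parameters with error $\lesssim\eta$, in time $\mathrm{poly}(\Gamma,\log(1/\nu))$.*

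The proof is in Appendix A.

The algorithms below use only arithmetic, square roots, logarithms, and values of $\exp$ and $\Phi$ at arguments of size $\mathrm{poly}(\Gamma)$. All of these can be computed to $P$ bits in time $\mathrm{poly}(\Gamma,P)$, using the Taylor series in the case of $\Phi$. We work with $\mathrm{poly}(\Gamma,\log(1/\nu))$ bits, so that rounding errors are absorbed in the oracle error $\nu$.

## 3 Extraction: Weights with finitely many bits

Put $q=2^{-2M-2}$, $x_0=(q,q^2,\dots,q^d)$ and $M'=(d+1)(2M+2)$.

**Algorithm 1.**

1. Obtain values $\widetilde F(\tau)$ within $\nu=\omega_*^3$ of $F(x_0+\tau v)$, for $\tau=T-1,T,T+1$. Start with the empty model.
2. For $k=0,1,2,\dots$, compute $a=\widetilde F-\widehat F$. If $k\ge1$ and $|a(T)|<\omega_*^2$, go to step 3. Otherwise apply Fit, round its output to multiples of $2^{-M'}$, and add the atom to the model.
3. Read the coefficients of each $f_j$ from the digits of $\beta_j=f_j(x_0)$.

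**Theorem 3.** *Suppose the network is $(\kappa,M)$-regular along $v$ and its tail form has $M$-bit coefficients. Given $d,N,M,\kappa,v$, Algorithm 1 returns the tail form exactly, up to relabelling of neurons, in time $\mathrm{poly}(d,N,M,\kappa)$.*

**Interpreting Theorem 3.**

(a) The output equals $F$ on all of $\mathbb R^d$. There is no restriction on the depth, the widths or the ranks of weight matrices.

(b) Three queries can suffice because each answer has polynomially many bits. The main content is the bound on the running time, which includes these bits.

*Proof of Theorem 3.* We treat the three tasks of the algorithm in turn.

- **Reading the digits.** Write $f_j(x_0)=c_0+\sum_{i\ge1}c_iq^i$ with $M$-bit numbers $c_i$. The sum has modulus at most $2^{-M}/3$. Hence $x_0$ is an admissible base point, and $c_0$ is the multiple of $2^{-M}$ nearest to $f_j(x_0)$. Subtracting $c_0$, dividing by $q$ and repeating gives all the $c_i$. Also, all atom parameters on this line are multiples of $2^{-M'}$.

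- **Recovering the next atom.** Suppose the model of order $k-1$ is exact, where $k\le m$. By Lemma 1 and (2.4),
$$a-A_k\lesssim\varepsilon\omega_k+\sum_{k'>k}\omega_{k'}+\nu\lesssim\varepsilon\omega_k.$$
If $k\ge1$, it follows that $|a(T)|\ge\frac12|A_k(T)|\ge\omega_*^2$, so the loop does not stop. Lemma 2 gives the type of $A_k$, and its parameters with error at most $\varepsilon^{1/2}<2^{-M'-1}$. After rounding, the model of order $k$ is exact.

- **Stopping.** The exact model of order $m$ has $\widehat F=F$. Then $|a(T)|\le\nu$ and the loop stops. It has made at most $N^2+2$ passes, each in time $\mathrm{poly}(\Gamma)$. ∎

The dependence on $\kappa$ cannot be made polylogarithmic. The example is a smooth version of the bump in [7].

**Proposition 1.** *An algorithm that extracts, with probability at least $1/2$, every $(\kappa,O(\log\kappa))$-regular network with $d=1$, $N=2$ and integer parameters must request $\Omega(\kappa)$ bits in the worst case.*

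*Proof.* For integers $1\le\theta\le\kappa/3$, let
$$F_\theta(x)=3\sigma(x-\theta)-\sigma(3x-3\theta)=\psi(3|x-\theta|)-3\psi(|x-\theta|).$$
These networks are regular along $v=1$, and $F_\theta(x)=O(e^{-|x-\theta|/2})$. Let the oracle answer $0$ whenever it may. A query of precision $P$ then has a nonzero answer for only $O(P)$ values of $\theta$.

Fix the random bits of an algorithm that requests at most $P_{\rm tot}$ bits. It sees only zeros for all but $O(P_{\rm tot})$ values of $\theta$. For uniform $\theta$, it therefore succeeds with probability $O((P_{\rm tot}+1)/\kappa)$. ∎

## 4 Extraction: Real weights

Without rounding, a small error in an early atom can hide all later atoms. We therefore give each atom its own sampling window, and refit the known atoms before looking for a new one. For $0\le k\le N^2+1$, put
$$t_k=(N^2+2-k)T,\qquad I_k=\{t_k-1,t_k,t_k+1\}.$$
Given $\zeta\in(0,1)$, put $\xi=2^{-M-1}\zeta\omega_*^4$ and $\nu=\xi\omega_*^2$. To *update atom $k$* means to apply Fit to $\widetilde F-\widehat F+\widehat A_k$ on $I_k$.

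**Algorithm 2.** For each $x_0\in\{0,2^{-M}\mathbf e_1,\dots,2^{-M}\mathbf e_d\}$, do the following.

1. Obtain $\widetilde F$ within $\nu$ of $F$ on all windows. Starting from the empty model, update atom $0$ and set $l=0$.
2. Repeat $\lceil\log_2(1/\xi)\rceil$ times: update atoms $0,\dots,l$ simultaneously.
3. If $|\widetilde F-\widehat F|<\omega_*^2$ at $t_{l+1}$, stop. Otherwise update atom $l+1$, increase $l$ by one, and return to step 2.

Finally, compute the coefficient of $x_i$ in $f_j$ as $2^M\big(f_j(2^{-M}\mathbf e_i)-f_j(0)\big)$.

**Theorem 4.** *Suppose the network has real parameters and is $(\kappa,M)$-regular along $v$. Algorithm 2 makes $3(d+1)(N^2+2)$ non-adaptive queries and runs in time $\mathrm{poly}(d,N,M,\kappa,\log(1/\zeta))$. Up to relabelling, it returns the graph $\{i\to j:J_{ji}\neq0\}$ exactly, and every coefficient of the tail form to within $\zeta$.*

**Interpreting Theorem 4.** No arithmetic structure of the weights is used. The sizes of the $g_j$ and $J_{ji}$ enter only through their logarithms, so they may be exponentially large or small.

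*Proof of Theorem 4.* Fix one base point.

- **Weighting the errors.** Let $\bar t_k=(t_k+t_{k+1})/2$. For the analysis only, define $U_0=1$ and
$$U_{k+1}\omega_{k+1}(\bar t_k)=U_k\omega_k(\bar t_k)\qquad(0\le k<m).$$
Then $U_k\le\varepsilon U_{k+1}$. Also $\log U_k\le R_kt_0^p/p$, so $1\le U_k\le1/\omega_*$. Next,
$$\frac{U_{i+1}\omega_{i+1}(t)}{U_i\omega_i(t)}=\exp\Big(-(R_{i+1}-R_i)\frac{t^p-\bar t_i^{\,p}}p\Big).$$
For $t\in I_k$ we have $|t^p-\bar t_i^{\,p}|/p\ge T^p/4$, and $t>\bar t_i$ exactly when $i\ge k$. So the ratio is at most $\varepsilon$ for $i\ge k$, and at least $1/\varepsilon$ for $i<k$. Consequently,
$$U_{k'}\omega_{k'}(t)\le\varepsilon U_k\omega_k(t)\qquad(t\in I_k,\ k'\ne k). \tag{4.1}$$
We measure a model by
$$E=\max\Big(\xi,\ \max_{0\le k\le m}e_k/U_k\Big).$$

- **One update.** Suppose $EU_k\le1$. Lemma 1, (4.1) and the bound $\nu\le\varepsilon\xi\omega_k$ give
$$\widetilde F-\widehat F+\widehat A_k-A_k\lesssim\varepsilon EU_k\,\omega_k\qquad\text{on }I_k. \tag{4.2}$$
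Every earlier atom has error $e_{k'}\le EU_{k'}\le\varepsilon EU_k$. So Lemma 2 applies with $\eta\asymp\varepsilon EU_k$. The update returns the correct type, and the new error satisfies
$$e_k^{\rm new}\le\varepsilon^{1/2}EU_k\le\varepsilon^{1/2}. \tag{4.3}$$

- **Induction.** We claim that step 2 always begins with a model of order $l$ for which $E\le1/U_l$. The empty model has $E=1$, so (4.3) proves the claim for $l=0$.

  Assume it for $l$, and interpret $1/U_{m+1}$ as $0$. By (4.3), each round of step 2 replaces $E$ by at most
$$\max\big(\xi,\ 1/U_{l+1},\ \varepsilon^{1/2}E\big).$$
In particular $E\le1/U_l$ is preserved. At the end of step 2 we have $E\le\max(\xi,1/U_{l+1})$.

  If $l<m$, this says $EU_{l+1}\le1$. By (4.2) and (2.4), the residual at $t_{l+1}$ has modulus at least $\omega_*^2$. Atom $l+1$ is therefore added, and (4.3) proves the claim for $l+1$.

- **Stopping.** If $l=m$, then $E=\xi$ after step 2, and every $e_k$ is at most $\xi/\omega_*$. By Lemma 1 the residual is $\lesssim\omega_*^3$, so the algorithm stops. All errors are then below $2^{-M-1}\zeta$.

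The rates do not depend on $x_0$, so the atoms appear in the same order on all $d+1$ lines. The final differences thus give the linear coefficients to within $\zeta$. There are $O(dN^4\log(1/\xi))$ updates in all, each taking polynomial time. ∎

## 5 Randomly perturbed networks

Consider a fully connected network
$$z^1=W_1x+b_1,\qquad z^{l+1}=W_{l+1}\sigma(z^l)+b_{l+1},\qquad F=z^{L+1},$$
with widths $n_0=d,\ n_1,\dots,n_L,\ n_{L+1}=1$, and $N=n_1+\dots+n_L$.

Let $v=h^0=(1,\dots,1)$ and $h^l=(W_lh^{l-1})_+$. Let $D_l$ be the diagonal $0/1$ matrix marking the support of $h^l$. Put $c^1=b_1$ and $c^{l+1}=W_{l+1}D_lc^l+b_{l+1}$. We call the network *$\Lambda$-balanced* if its parameters have modulus at most $\Lambda$ and
$$\|W_lh^{l-1}\|_\infty\le\Lambda,\qquad\|c^l\|_\infty\le\Lambda,\qquad\|h^l\|_\infty\ge1/\Lambda\qquad(1\le l\le L).$$
This says that signals neither explode nor vanish along $v$. We use the bounded-density model of smoothed analysis [3, 17].

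**Theorem 5.** *Let $\phi,\Lambda\ge1$, let $\delta,\zeta\in(0,1)$, and put $\rho=\delta/(20N^4\phi)$. Let the biases be fixed. Let the weights be independent, each satisfying $\Pr(w\in I)\le\phi|I|$ for all intervals $I$ of length at least $\rho$.*

*There is a deterministic algorithm with running time $\mathrm{poly}(d,N,\phi,\Lambda,1/\delta,\log(1/\zeta))$ such that, outside an event of probability at most $\delta$, the following hold whenever the network is $\Lambda$-balanced.*

1. *The algorithm returns the partition of the neurons into layers, and the tail form to within $\zeta$.*
2. *If $n_l\le n_{l-1}n_{l+1}$ for $1\le l\le L$, it also returns all $W_l$ and $b_l$ to within $\zeta$, up to permutations within the hidden layers.*

**Interpreting Theorem 5.**

(a) The theorem covers arbitrary weights plus Gaussian noise of standard deviation $1/\phi$. The weights may also be rounded afterwards to a grid of mesh at most $\rho$. In that case a final rounding makes the recovery exact.

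(b) At constant depth, with polynomially bounded parameters, balance reduces to $h^L\ne0$. The upper bounds are then automatic. For the lower bound, outside a further event of probability $2N\phi\rho\le\delta$, every coordinate of every $W_lh^{l-1}$ has modulus at least $\rho\|h^{l-1}\|_\infty$.

*Proof of Theorem 5.* We apply Theorem 4 with
$$\kappa=\big\lceil(16N^4\phi\Lambda/\delta)^2\big\rceil,\qquad M=(N+1)\lceil\log_2(2\Lambda/\rho)\rceil.$$
The $\lambda_j$ and $|f_j(0)|$ are the moduli of the coordinates of $W_lh^{l-1}$ and $c^l$. So balance gives (R1), and it also gives the upper bounds in (R3).

- **Separation of the rates.** Condition (R2) compares sums of rates over at most $2N^4$ pairs of distinct sets of size at most two. Fix one pair. Let $j$ be the last neuron in the symmetric difference, and let $l$ be its layer.

  Condition on the layers before $l$, and suppose $h^{l-1}$ has a coordinate $h_k^{l-1}\ge1/\Lambda$. Condition also on all remaining weights except $w_{jk}$. The other rates in the symmetric difference are now fixed. Separation fails only if $\mu_j$ lies in one of two intervals of length $2\kappa^{-1/2}$. This has probability at most $2\phi(2\Lambda\kappa^{-1/2}+\rho)$. Summing over the pairs gives at most $\delta/2+\delta/5$.

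- **Lower bounds in (R3).** Let $i$ be a neuron, and let $j$ be a neuron in a later layer or the output. If the layers are adjacent, then $|J_{ji}|=|w_{ji}|\ge\rho$ except with probability $2\phi\rho$. Otherwise (2.2) gives
$$|J_{ji}|=\Big|\sum_kw_{jk}\chi_kJ_{ki}\Big|,$$
where $k$ runs over the layer before $j$. The numbers $\chi_kJ_{ki}$ depend only on earlier weights. Hence $|J_{ji}|\ge\rho\max_k\chi_k|J_{ki}|$ except with probability $2\phi\rho$.

  In a balanced network every layer has a neuron with $\chi_k=1$. By induction, all these $J_{ji}$, including the $g_i$, have modulus at least $\rho^N\ge2^{-M}$. The exceptional probability is at most $2N^2\phi\rho\le\delta/10$.

  Within a layer $J_{ji}=0$, so Theorem 4 applies. The layer of a neuron is the number of vertices on a longest directed path ending at it. This proves part 1.

- **A nonsingular system for the signs.** Fix $l$, and choose $n_l$ distinct pairs $(a,b)$, with $a$ in layer $l+1$ and $b$ in layer $l-1$. Consider
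$$\Delta_l=\det\big((W_{l+1})_{ak}(W_l)_{kb}\big)_{(a,b),\,k}.$$
This is a nonzero multilinear homogeneous polynomial of degree $2n_l$ in the weights, with coefficients $\pm1$.

  Any such polynomial $Q$ of degree $n$ satisfies $\Pr(|Q|<\rho^n)\le2n\phi\rho$. To see this, write $Q=wQ_1+Q_0$ for a variable $w$ that occurs, apply induction to $Q_1$, and condition on all variables except $w$. Hence $|\Delta_l|\ge\rho^{2N}$ for every $l$, except with probability $4N\phi\rho\le\delta/5$. The exceptional probabilities now sum to at most $\delta$.

- **Recovering the original parameters.** Put $S_l=2D_l-I$, $S_{L+1}=1$ and $V_l=S_lW_l$. Then
$$y^1=V_1x+S_1b_1,\qquad y^{l+1}=V_{l+1}\big(D_ly^l-\psi(y^l)\big)+S_{l+1}b_{l+1}. \tag{5.1}$$
The tail form therefore contains $V_1$ and every $-V_{l+1}$. It also contains $V_2D_1V_1$, as the coefficient of $x$ in $y^2$. For $l\ge2$ it contains $-V_{l+1}D_lV_l$, as the coefficient of $\psi(y^{l-1})$ in $y^{l+1}$.

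  These data give a linear system for the diagonal of $D_l$. Its matrix has entries at most $\Lambda^2$ in modulus and a maximal minor equal to $\pm\Delta_l$. Its least singular value is thus at least $2^{-\mathrm{poly}(\Gamma)}$. We run Algorithm 2 with accuracy $2^{-\mathrm{poly}(\Gamma)}\zeta$, solve by least squares, and round to get $D_l$ exactly. Finally $W_l=S_lV_l$, and the constant terms in (5.1) give the biases. ∎

The next corollary treats the initialization of He et al. [14].

**Corollary 1.** *Let $n_0=\dots=n_L=n$ with $L\le n$. Let the biases be zero and the weights independent $\mathcal N(0,2/n)$. With probability $1-O(L/n)$, all weights can be recovered to within $\zeta$, up to permutations, in time $\mathrm{poly}(n,\log(1/\zeta))$.*

*Proof.* Put $Y_l=\|h^l\|_2^2/n$. Given the earlier layers, $Y_l$ is distributed as $Y_{l-1}\cdot\frac2n\sum_{k=1}^n(X_k)_+^2$, with independent standard normal $X_k$. The second factor has mean $1$ and variance $5/n$. So $(Y_l)$ is a martingale with $Y_0=1$, and Doob's inequality gives
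$$\Pr\Big(\max_l|Y_l-1|\ge\tfrac12\Big)\le4\big((1+5/n)^L-1\big)=O(L/n).$$
All weights have modulus at most $1$, except with probability $O(1/n)$. Outside these two events the network is $2n$-balanced. Apply Theorem 5 with $\phi=\sqrt n$ and $\delta=1/n$. ∎

## 6 Discussion and concluding remarks

### 6.1 Related work

The closest guarantee is that of Daniely and Granot [9]. It concerns ReLU networks with two hidden layers, the first no wider than the input, and it assumes exact oracle answers. Our results allow any depth and width, and they charge for every bit of precision. On the other hand, [9] tolerates exponentially small perturbations, whereas Theorem 5 needs inverse polynomial ones. The attack of [1] addresses the same activations as we do, using higher-order derivatives and the linear zones adjacent to each neuron's transition region. We never locate these regions.

Sampling a tail at stage-dependent offsets and subtracting components in order of decay is the deflation technique of Chrétien and Tyagi [8], who analyse it for spike trains blurred by several Gaussians. In their one-pass analysis, the accuracy needed at each stage is a power of the accuracy at the next. Here that would cost exponentially many bits, which the refitting in Section 4 avoids. Lemma 1 is what allows deflation to act on a composition of nonlinear maps.

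Recovery up to the identity $\sigma(z)-\sigma(-z)=z$ is used for ReLU in [9]. Linear systems for neuron signs appear in [2, 4].

### 6.2 Future directions

The precision we need is polynomial but far above that of floating-point hardware, so these algorithms are not practical attacks. It would be interesting to know what can be proved with inverse polynomial oracle error.

Our argument also relies on a nonzero activation tail and on neuron inputs that grow along a line. It does not cover ReLU networks or normalization layers.

## Appendix A: Proof of Lemma 2

For $k=0$, linear interpolation suffices. Let $k\ge1$. By (2.4), the data have relative error $\lesssim\eta$.

### A.1 Finding the type

By (2.4),
$$-p\,t^{-p}\log|a(t)|=R_k+O(T^{-1/2}).$$
Compare this number with the estimated sums $r_i+r_j$ over pairs of distinct preceding neurons. By (R2), it lies within $1/(2\kappa)$ of such a sum exactly when $A_k$ is an edge between $i$ and $j$. If there is no such pair, $A_k$ is a neuron.

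### A.2 Fitting a neuron

Write $\psi(s)=\psi_0(s)e^{-\vartheta(s)}$. For SiLU, take $\psi_0(s)=se^{-s}$ and $\vartheta(s)=\log(1+e^{-s})$. For GELU, take $\psi_0(s)=e^{-s^2/2}/\sqrt{2\pi}$. A change of variables in the Gaussian tail integral then gives
$$\vartheta(s)=-\log G(s^{-2}),\qquad G(w)=\int_0^\infty e^{-u-wu^2/2}\,du. \tag{A.1}$$
The function $G$ is smooth on $[0,\infty)$, with $G(0)=1$ and $G'(0)=-1$. Hence $\vartheta=O(s^{-2})$ and $\vartheta'=O(s^{-3})$.

Let $s=s_j(t)$ and $\lambda=\lambda_j$. Suppose first that the data $a_-,a_0,a_+$ equal $g_j\psi_0$ at $s-\lambda,s,s+\lambda$. They are then inverted by
$$\text{GELU:}\qquad\lambda^2=\log\frac{a_0^2}{a_-a_+},\qquad s=\frac1{2\lambda}\log\frac{a_-}{a_+};$$
$$\text{SiLU:}\qquad\theta=\sqrt{1-\frac{a_-a_+}{a_0^2}},\qquad\lambda=\log\frac{(1+\theta)a_0}{a_+},\qquad s=\frac\lambda\theta.$$
Now allow a relative error $\eta'$ in these data.

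- For GELU, $\lambda^2\ge1/\kappa$. If $\eta'\le1/t$, the error in $(\lambda,s)$ is $O(\kappa^2t\eta')$. Near the three arguments, $\vartheta=O(\kappa^2t^{-2})$ and $\vartheta'=O(\kappa^3t^{-3})$.
- For SiLU, $\theta\in[1/(2t),2/t]$. If $\eta'\le t^{-3}$, the error in $(\lambda,s)$ is $O(\kappa t^3\eta')$. Near the three arguments, $|\vartheta|,|\vartheta'|\le e^{-t/(2\kappa)}$.

Apply the formulas to the given numbers $a(\tau)$. This estimates the three arguments $s_j(\tau)$ to within $1$. Multiply the original $a(\tau)$ by $e^{\vartheta}$ evaluated at the estimated arguments, apply the formulas again, and repeat.

By the bounds above, each round at least halves the error in $(\lambda,s)$, apart from an additive term $\lesssim\eta$. After $O(\log(1/\nu))$ rounds the error is $\lesssim\eta$. We estimate $\beta_j$ by $s-\lambda t$ and $g_j$ by $a(t)/\psi(s)$. By (2.3), these also have error $\lesssim\eta$.

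### A.3 Fitting and orienting an edge

Suppose the true direction is $i\to j$. Let
$$B_{ji}=g_j\psi'(s_j)\psi(s_i),\qquad B_{ij}=g_i\psi'(s_i)\psi(s_j).$$
Both can be computed at the three points with relative error $\lesssim\eta$. For each direction we compute the oscillation (maximum minus minimum) of $\log|a/B|$ over the three points, and we choose the smaller one.

For the true direction, the oscillation is $\lesssim\eta$, hence at most $\varepsilon^{1/3}$. The quotient $a(t)/B_{ji}(t)$ gives $J_{ji}$ with error $\lesssim\eta$.

For the other direction, $\log|a/B_{ij}|$ equals, up to a constant and an error $\lesssim\eta$, the function
$$H(\tau)=\Omega(s_j(\tau))-\Omega(s_i(\tau)),\qquad\Omega=\log|\psi'/\psi|.$$
It suffices to show that $H$ has oscillation at least $t^{-8}$ on the three points. Its first and second differences equal $H'(\tau_1)$ and $H''(\tau_2)$ for some $\tau_1,\tau_2\in[t-1,t+1]$.

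**SiLU.** Here $\Omega(s)=\log\big(1-1/s-1/(1+e^s)\big)$, so $\Omega'(s)=s^{-2}+O(s^{-3})$. Thus
$$H'(\tau_1)=(\lambda_j^{-1}-\lambda_i^{-1})\,t^{-2}+O(\kappa^3t^{-3}).$$
Since $|\lambda_j^{-1}-\lambda_i^{-1}|\ge\kappa^{-3}$, we get $|H'(\tau_1)|\ge t^{-3}$.

**GELU.** By (A.1),
$$\Omega(s)=\log s+\log\big(1+2s^{-4}(G'/G)(s^{-2})\big)=\log s-2s^{-4}+O(s^{-6}).$$
Smoothness of $G$ allows this expansion to be differentiated twice. Put $c_j=\beta_j/\lambda_j$ and $c_i=\beta_i/\lambda_i$. The logarithmic terms contribute to $H$ a constant plus $\int_{c_i}^{c_j}(\tau+c)^{-1}dc$. Set
$$X=(c_j-c_i)\,t^{-2},\qquad Y=2(\lambda_i^{-4}-\lambda_j^{-4})\,t^{-5}.$$
By (R1) and (R2), $|Y|\ge\kappa^{-10}t^{-5}$. Differentiating gives
$$-H'(\tau_1)=(1+\alpha_1)X+(4+\alpha_2)Y,\qquad tH''(\tau_2)=(2+\alpha_3)X+(20+\alpha_4)Y,$$
where each $|\alpha_n|\le\kappa^{O(1)}/t$. The matrix $\begin{pmatrix}1&4\\2&20\end{pmatrix}$ is invertible, so $|H'(\tau_1)|+t|H''(\tau_2)|\ge c|Y|\ge t^{-6}$ for an absolute constant $c>0$. The oscillation of $H$ is therefore at least $t^{-8}$. ∎
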